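\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Enhanced dissipation by two-point correlations]
{Enhanced dissipation in shear flows by two-point correlations}
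\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bedrossian and Coti Zelati on enhanced
dissipation in shear flows with finitely degenerate critical points, with the sharp
rate and no logarithmic loss. We add to the $L^2$ energy a weighted sum of correlations
between the solution and finitely many of its translates. The weights are given by one
explicit formula, and the resulting functional is equivalent to the energy and decays
exponentially. The proof uses Taylor's formula and one integration by parts. It needs
no resolvent estimate and no localization near critical points or level sets. After a
cutoff at the boundary, it also applies to channels whose cross section has any
dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $D$ be the circle $\T$ or the interval $[0,1]$, let $u:D\to\RR$ be a shear profile,
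and let $\nu>0$. We write $S_\nu(t)$ for the semigroup on $L^2(\T\times D)$ associated
with the passive scalar equation
\begin{equation}\label{eq:passive}
\de_tf+u(y)\de_xf=\nu\Delta f,
\end{equation}
and $R_\nu(t)$ for the one associated with the hypoelliptic equation
\begin{equation}\label{eq:hypo}
\de_tf+u(y)\de_xf=\nu\de_{yy}f.
\end{equation}
On the interval we impose no-flux boundary conditions. The operator $P_k$ is the
projection onto functions of the form $g(y)\e^{ikx}$.

Our only assumption is that, for some integer $m\geq1$,
\begin{equation}\label{eq:type}
u\in C^m(D)\qquad\text{and}\qquad \sum_{\ell=1}^m|u^{(\ell)}(y)|>0\quad\text{for all }y\in D.
\end{equation}
Bedrossian and Coti Zelati \cite{BCZ} consider profiles $u\in C^{n_0+2}(D)$ with
finitely many critical points, at each of which $u'$ vanishes to order at most $n_0$.
These satisfy \eqref{eq:type} with $m=n_0+1$. We begin with the periodic setting.

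\begin{theorem}[Periodic case]\label{thm:periodic}
Let $D=\T$ and assume \eqref{eq:type}. There are constants $\eps,\kappa_0\in(0,1)$,
depending only on $u$ and $m$, with the following property. If $\nu>0$ and the integer
$k\neq0$ satisfy $\nu|k|^{-1}\leq\kappa_0$, then
\begin{equation}\label{eq:decay}
\|S_\nu(t)P_k\|_{L^2\to L^2}\leq\|R_\nu(t)P_k\|_{L^2\to L^2}
\leq\sqrt3\,\e^{-\eps\lambda_{\nu,k}t},\qquad\forall t\geq0,
\end{equation}
where
\begin{equation}\label{eq:rate}
\lambda_{\nu,k}=\nu^{\frac{m}{m+2}}|k|^{\frac{2}{m+2}}.
\end{equation}
\end{theorem}

\begin{remark}[Comparison with the original statement]
For $m=n_0+1$ the rate is $\nu^{\frac{n_0+1}{n_0+3}}|k|^{\frac{2}{n_0+3}}$. The rate in
\cite[Theorem 1.1]{BCZ} is this quantity divided by $(1+\log|k|+\log\nu^{-1})^2$, a
factor which is at least $1$ when $\nu\leq|k|$. Theorem \ref{thm:periodic} therefore
contains that theorem, for both semigroups and uniformly in $k$. The power of $\nu$ is
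sharp if $m$ is the least integer for which \eqref{eq:type} holds; see \cite{CZD}.
\end{remark}

The rate \eqref{eq:rate} comes from a balance at one length scale. Over a distance $h$
the profile varies by at least a multiple of $h^m$, so transport creates phase
differences at rate $|k|h^m$. Diffusion acts over the same distance at rate
$\nu h^{-2}$. The two agree for
\begin{equation}\label{eq:h}
h=\left(\frac{\nu}{|k|}\right)^{\frac1{m+2}},\qquad\text{for which}\qquad
|k|h^m=\frac{\nu}{h^2}=\lambda_{\nu,k}.
\end{equation}

Several proofs of this estimate are known. The original one \cite{BCZ} develops the
hypocoercivity method of \cite{Villani,GGN,BW}. It uses an $H^1$ functional with three
weights adapted to the critical points, together with localized spectral gap
inequalities, and the logarithms appear in the passage from $H^1$ to $L^2$. Wei
\cite{Wei} removed them by proving a Gearhart--Pr\"uss theorem with explicit constants
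and a resolvent estimate. The shortest earlier proof that we know is the version of
this approach due to Coti Zelati and Gallay \cite{CZG}. It combines Wei's theorem, a
resolvent bound uniform in the spectral parameter, and an estimate on neighborhoods of
the approximate level sets of $u$. Albritton, Beekie and Novack \cite{ABN} gave a proof
by H\"ormander's method. There are probabilistic proofs by Villringer \cite{Vil} and by
Gardner, Liss and Mattingly \cite{GLM}. For nondegenerate critical points,
hypocoercivity with time-dependent weights also gives the sharp rate \cite{WZ,He}.

The proof below returns to hypocoercivity, but replaces the derivative in the cross
term by translations over distances $h,2h,\ldots,mh$. This has two effects. First,
translations are bounded on $L^2$. The cross term is thus controlled by the energy, no
further terms are needed in the functional, and no smoothing argument is needed at the
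end. Second, although $u'$ has zeros, the $m$ increments $u(y+jh)-u(y)$ never vanish
simultaneously. We can divide by the vector of increments, and so obtain a coercive
term of the same size at every point. Critical points need no separate treatment.

Some of the ideas involved are borrowed. Correcting the $L^2$ energy by a bounded
quadratic form is the strategy of H\'erau \cite{Herau} and of Dolbeault, Mouhot and
Schmeiser \cite{DMS}. For $u(y)=y$ our functional reduces to the Fourier multiplier
$1+c\sin(h\eta)$, a relative of the bounded multipliers used near Couette flow, for
instance in \cite{BVW}. Positive commutators in the style of Mourre were applied to
shear flows in \cite{GNRS}, and finite differences appear in \cite{ABN,Wei}. The
identity in Lemma \ref{lem:der} is a weighted form of the classical K\'arm\'an--Howarth
and Yaglom computation for two-point correlations. Dividing by a nonvanishing vector is
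the usual device of nonstationary phase. What we believe to be new is the corrector
defined by \eqref{eq:A} and \eqref{eq:w}, and the proof that it yields.

The argument also covers channels, and the dimension of the cross section plays no
role. In the next statement, $\de_{yy}$ in \eqref{eq:hypo} stands for the Laplacian
in $y$.

\begin{theorem}[Channel case]\label{thm:channel}
Let $D$ be $[0,1]$ or, more generally, the closure of a smooth bounded domain in
$\RR^n$, with no-flux or homogeneous Dirichlet boundary conditions. Assume that
$u\in C^m(D)$ and
\begin{equation}\label{eq:typen}
\sum_{1\leq|\alpha|\leq m}|\de^\alpha u(y)|>0\quad\text{for all }y\in D.
\end{equation}
Then the conclusion of Theorem \ref{thm:periodic} holds, with $\eps$ and $\kappa_0$
depending only on $u$, $m$ and $D$.
\end{theorem}

\begin{remark}[Earlier results in channels]
The rate $\lambda_{\nu,k}=|k|(\nu/|k|)^{m/(m+2)}$ is nonincreasing in $m$ when
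$\nu\leq|k|$. Hence Theorem \ref{thm:channel} contains \cite[Theorem 1.2]{BCZ}, where
$n_0$ is replaced by $\max\{n_0,1\}$. On an interval the rate \eqref{eq:rate} is known
from \cite{ABN,CZG}. For $n\geq2$, the paper \cite{CZG} treats Morse functions and, more
generally, profiles satisfying a condition on their level sets. It asks about critical
points of higher order and about Morse--Bott functions. Theorem \ref{thm:channel} covers
both in the regime $\nu|k|^{-1}\leq\kappa_0$. See also \cite{ABM} for finer spectral
information on a class of profiles.
\end{remark}

\subsection{Outline of the article}
In Section \ref{sec:energy} we construct the functional and prove that it decays.
Theorem \ref{thm:periodic} follows at once in Section \ref{sec:semigroup}. Section
\ref{sec:channel} gives the changes needed for Theorem \ref{thm:channel}. None of the
results cited above is used in the proofs.

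\section{Augmented energy functional}\label{sec:energy}

In this section $D=\T$. A function $f=g(t,y)\e^{ikx}$ solves \eqref{eq:hypo} exactly
when
\begin{equation}\label{eq:g}
\de_tg+ikug=\nu g'',
\end{equation}
where primes denote derivatives in $y$. Complex conjugation changes the sign of $k$, so
we assume $k>0$. We define $h$ by \eqref{eq:h} and write $\lambda=\lambda_{\nu,k}$. The
scalar product of $L^2(D)$ is $\ip{\varphi}{\psi}=\int_D\varphi\overline\psi\dd y$, and
$\|\cdot\|$ is its norm.

We take $g(0)\in H^2$. Since $iku$ is a bounded perturbation of $\nu\de_{yy}$, the
solution belongs to $C^1([0,\infty);L^2)\cap C([0,\infty);H^2)$, which justifies all
the computations below. In particular,
\begin{equation}\label{eq:energy}
\ddt\|g\|^2=-2\nu\|g'\|^2.
\end{equation}
Theorem \ref{thm:periodic} is a consequence of the following statement.

\begin{theorem}\label{thm:Phi}
There are constants $\kappa_0\in(0,1)$ and $K\geq1$, depending only on $u$ and $m$, such
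that for $\nu/k\leq\kappa_0$ there is a quadratic form $\Phi$ on $L^2$ satisfying
\begin{equation}\label{eq:equiv}
\tfrac12\|g\|^2\leq\Phi\leq\tfrac32\|g\|^2
\end{equation}
and, along solutions of \eqref{eq:g},
\begin{equation}\label{eq:gronwall}
\ddt\Phi\leq-\frac{\lambda}{6K}\,\Phi.
\end{equation}
\end{theorem}

\subsection{The energy functional}
For $j=1,\ldots,m$, set
\[
g_j(t,y)=g(t,y+jh),\qquad d_j(y)=u(y+jh)-u(y).
\]
Given real Lipschitz weights $w_j(y)$, chosen in the next subsection, define
\begin{equation}\label{eq:A}
\Phi=\|g\|^2+\frac AK,\qquad A=\sum_j\Im\ip{w_jg_j}{g}.
\end{equation}

\begin{lemma}\label{lem:der}
Along solutions of \eqref{eq:g},
\begin{equation}\label{eq:der}
\ddt A=-k\sum_j\Re\ip{w_jd_jg_j}{g}
-\nu\sum_j\Im\Big[2\ip{w_jg_j'}{g'}+\ip{w_j'g_j'}{g}+\ip{w_j'g_j}{g'}\Big].
\end{equation}
\end{lemma}

\begin{proof}
The translate $g_j$ solves $\de_tg_j+ik(u+d_j)g_j=\nu g_j''$. The two terms containing
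$u$ cancel when we differentiate the scalar product, and we are left with
\[
\ddt\ip{w_jg_j}{g}=-ik\ip{w_jd_jg_j}{g}+\nu\ip{w_jg_j''}{g}+\nu\ip{w_jg_j}{g''}.
\]
Integrate by parts once in the last two terms, take imaginary parts, and sum over $j$.
\end{proof}

\subsection{Choice of the weights}
We want $\sum_jw_jd_j$ to be a positive constant. Writing $d=(d_1,\ldots,d_m)$ and
$w=(w_1,\ldots,w_m)$, with $|\cdot|$ the Euclidean norm, we take
\begin{equation}\label{eq:w}
w=h^m\frac{d}{|d|^2}.
\end{equation}
The next lemma is the only place where \eqref{eq:type} is used.

\begin{lemma}\label{lem:w}
There are $h_0\in(0,1)$ and $M\geq1$, depending only on $u$ and $m$, such that for
$0<h\leq h_0$ the vector $d$ vanishes nowhere and
\begin{equation}\label{eq:wbounds}
|w|\leq M,\qquad|w'|\leq M/h.
\end{equation}
\end{lemma}

\begin{proof}
All implicit constants depend only on $u$ and $m$. Fix $y$, put $v(s)=u(y+hs)-u(y)$, and
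let $p$ be the Taylor polynomial of $v$ of degree $m$ at $s=0$. By \eqref{eq:type} and
compactness, for $h\leq1$ we have
\[
\rho:=\sum_{\ell=1}^m|p^{(\ell)}(0)|=\sum_{\ell=1}^mh^\ell|u^{(\ell)}(y)|\gtrsim h^m.
\]
Since $u^{(m)}$ is uniformly continuous, $v-p$ and $v'-p'$ are $o(h^m)$ on $[0,m]$ as
$h\to0$, uniformly in $y$. Hence they are $o(\rho)$.

A polynomial of degree at most $m$ that vanishes at $0,1,\ldots,m$ is zero. Thus
$(\sum_{j=1}^mp(j)^2)^{1/2}$ is a norm on the space of polynomials of degree at most $m$
with $p(0)=0$. So are $\max_{[0,m]}|p'|$ and $\rho$, and the three norms are equivalent
because the space has finite dimension. Now $d_j(y)=v(j)$ and $hd_j'(y)=v'(j)-v'(0)$.
For small $h$ it follows that
\[
|d(y)|\gtrsim\rho,\qquad h|d'(y)|\lesssim\rho.
\]
Therefore $|w|=h^m/|d|\lesssim1$ and $|w'|\leq3h^m|d'|/|d|^2\lesssim1/h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Phi}}\label{sub:proof}
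Let $\kappa_0=h_0^{m+2}$, so that $h\leq h_0$, and let $K=m^3+3m^2M^2$. By
\eqref{eq:wbounds} we have $|A|\leq mM\|g\|^2\leq\frac K2\|g\|^2$, which gives
\eqref{eq:equiv}.

Consider the first sum in \eqref{eq:der}. By \eqref{eq:h} and \eqref{eq:w},
\[
kw_jd_j=\lambda\theta_j,\qquad\text{where}\quad
\theta_j=\frac{d_j^2}{|d|^2}\in[0,1]\quad\text{and}\quad\sum_j\theta_j=1.
\]
We use the pointwise inequality $2\Re(g_j\overline g)\geq|g|^2-|g_j-g|^2$, the bound
$\|g_j-g\|\leq mh\|g'\|$, and $\lambda h^2=\nu$. They give
\begin{equation}\label{eq:transport}
-k\sum_j\Re\ip{w_jd_jg_j}{g}
\leq-\frac\lambda2\|g\|^2+\frac\lambda2\sum_j\|g_j-g\|^2
\leq-\frac\lambda2\|g\|^2+\frac{m^3}{2}\,\nu\|g'\|^2.
\end{equation}
By \eqref{eq:wbounds} and the Cauchy--Schwarz and Young inequalities, the remaining
terms in \eqref{eq:der} are at most
\begin{equation}\label{eq:diffusion}
2mM\nu\|g'\|^2+2mM\frac\nu h\|g\|\|g'\|
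\leq\frac\lambda4\|g\|^2+(2mM+4m^2M^2)\,\nu\|g'\|^2.
\end{equation}
Adding \eqref{eq:transport} and \eqref{eq:diffusion}, we find
\[
\ddt A\leq-\frac\lambda4\|g\|^2+2K\nu\|g'\|^2.
\]
After division by $K$, the last term is cancelled by \eqref{eq:energy}. Hence
\[
\ddt\Phi\leq-\frac{\lambda}{4K}\|g\|^2\leq-\frac{\lambda}{6K}\,\Phi,
\]
which is \eqref{eq:gronwall}.\qed

\section{Semigroup decay estimates}\label{sec:semigroup}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
By \eqref{eq:equiv} and \eqref{eq:gronwall},
\[
\|g(t)\|^2\leq2\Phi(t)\leq2\e^{-\lambda t/(6K)}\Phi(0)\leq3\e^{-\lambda t/(6K)}\|g(0)\|^2.
\]
This extends by density to every $g(0)\in L^2$, and proves the bound on $R_\nu(t)P_k$
with $\eps=1/(12K)$. The bound on $S_\nu(t)P_k$ follows from the identity
$S_\nu(t)P_k=\e^{-\nu k^2t}R_\nu(t)P_k$.
\end{proof}

\section{The channel case}\label{sec:channel}

In the presence of a boundary, we cut off the weights so that the translations stay
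inside the domain. This loses a layer of width $O(h)$, which we recover from the
dissipation. Below, $C$ denotes constants depending only on $u$, $m$ and $D$, and $h$ is
small in terms of the same data.

\begin{proof}[Proof of Theorem \ref{thm:channel}]
We consider \eqref{eq:g} with $g''$ replaced by $\Delta_yg$, for $k>0$ and with $g(0)$
in the domain of the Neumann or Dirichlet Laplacian. In both cases
$\ddt\|g\|^2=-2\nu\|\nabla g\|^2$.

\smallskip
\emph{The weights.} Let $j$ range over $\{0,\ldots,m\}^n\setminus\{0\}$, so that
$|j|\leq L:=m\sqrt n$. Let $\delta(y)$ be the distance from $y\in D$ to $\de D$. The
translates $g_j$ and the increments $d_j$ are defined as before on the open set
$U=\{\delta>Lh\}$. For $y\in U$, the proof of Lemma \ref{lem:w} applies with
\[
s\in[0,m]^n,\qquad\rho=\sum_{1\leq|\alpha|\leq m}h^{|\alpha|}|\de^\alpha u(y)|,
\]
and with gradients in place of derivatives. Indeed, $\rho\gtrsim h^m$ by
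\eqref{eq:typen}. Moreover, a polynomial of degree at most $m$ vanishing on the grid
$\{0,\ldots,m\}^n$ is zero, as one sees by treating one variable at a time. We now set
\[
w=\chi\,h^m\frac{d}{|d|^2},\qquad\chi=\min\big\{1,(\delta/h-L-1)_+\big\}.
\]
Since $|\nabla\chi|\leq1/h$, the weight $w$ is Lipschitz, has compact support in $U$,
and satisfies $|w|\leq C$ and $|\nabla w|\leq C/h$.

\smallskip
\emph{The functional.} Define $A$ by \eqref{eq:A}, with the integrals taken over $U$.
Because $w$ has compact support in $U$, Lemma \ref{lem:der} holds with gradients and
without boundary terms. We have
\[
\|g_j\|_{L^2(U)}\leq\|g\|,\qquad\|\nabla g_j\|_{L^2(U)}\leq\|\nabla g\|,\qquad
\|g_j-g\|_{L^2(U)}\leq Lh\|\nabla g\|.
\]
Also $kw_jd_j=\lambda\theta_j$, where now $\theta_j=\chi d_j^2/|d|^2\in[0,1]$ and
$\sum_j\theta_j=\chi$. The estimates \eqref{eq:transport} and \eqref{eq:diffusion}
therefore give
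\begin{equation}\label{eq:Achannel}
\ddt A\leq-\frac\lambda4\|g\|^2+C\nu\|\nabla g\|^2+\frac\lambda2\int_D(1-\chi)|g|^2\dd y.
\end{equation}

\emph{The boundary layer.} Every $\varphi\in H^1(0,r_0)$ satisfies
\[
\sup_{[0,r_0]}|\varphi|^2\leq\frac1{r_0}\int_0^{r_0}|\varphi|^2\dd s
+2\int_0^{r_0}|\varphi||\varphi'|\dd s.
\]
Fix $r_0$ so small that normal coordinates on $\{\delta\leq r_0\}$ are well defined, with
Jacobian bounded above and below. Apply the inequality to $g$ along each inward normal
and integrate over $\de D$. For $D=[0,1]$, this just means applying it at the two ends.
We obtain
\[
\int_{\{\delta\leq r\}}|g|^2\dd y\leq Cr\big(\|g\|^2+\|g\|\|\nabla g\|\big),
\qquad 0<r\leq r_0.
\]
Take $r=(L+2)h$, so that $\chi=1$ outside this layer. For small $h$, Young's inequality
gives
\[
\int_D(1-\chi)|g|^2\dd y\leq\frac14\|g\|^2+Ch^2\|\nabla g\|^2.
\]
Insert this in \eqref{eq:Achannel} and use $\lambda h^2=\nu$. For $K$ large enough,
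depending only on $u$, $m$ and $D$, we arrive at
\[
\ddt A\leq-\frac\lambda8\|g\|^2+2K\nu\|\nabla g\|^2,\qquad|A|\leq\frac K2\|g\|^2.
\]
Thus $\Phi=\|g\|^2+A/K$ satisfies \eqref{eq:equiv} and
$\ddt\Phi\leq-\frac{\lambda}{12K}\Phi$. The argument of Section \ref{sec:semigroup} now
gives \eqref{eq:decay} with $\eps=1/(24K)$.
\end{proof}

\end{document}
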